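\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\CC{\mathbb{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\h{\mathfrak{h}}
\newcommand\e{\mathbf{e}}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\diag{diag}

\title{The Topology of the Zero Locus of a Theta Function of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kordek proved that the zero locus of a genus 2 theta function in $\h_2\times\CC^2$ has the homotopy type of an infinite bouquet of 2-spheres. We determine how far this extends. Put $d=g(g+1)/2$. For every $g\ge2$, the zero locus of a genus $g$ theta function in $\h_g\times\CC^g$ is $(d-2)$-connected, and its next homotopy group is not finitely generated. It is homotopy equivalent to a bouquet of spheres of a single dimension if and only if $g\le4$. In genus 3 and 4 the spheres have dimension 5 and 9.
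\end{abstract}

\maketitle

\section{Introduction}

A theta function of genus $g$ is a holomorphic function on $\h_g\times\CC^g$, where $\h_g$ is Siegel space. Its zero locus $Z_g$ is a covering space of the universal theta divisor. Up to biholomorphism, $Z_g$ does not depend on the characteristic.

Kordek \cite{kordek} showed that $Z_2$ is homotopy equivalent to an infinite bouquet of 2-spheres. His proof identifies the universal theta divisor with the universal curve and uses Mess's theorem \cite{mess} that the genus 2 Torelli group is free. Neither ingredient is available in higher genus. Similar questions about loci of jacobians were raised by Hain \cite{hain}, and one of them was answered in \cite{bmp}, but we know of no earlier work on the homotopy type of $Z_g$ for $g\ge3$. We prove the following.

\begin{theorem}\label{main}
Let $g\ge2$ and $d=g(g+1)/2$.
\begin{enumerate}
\item The space $Z_g$ is $(d-2)$-connected, and $\pi_{d-1}(Z_g)$ is not finitely generated.
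\item If $g\le4$, then $Z_g$ is homotopy equivalent to a countably infinite bouquet of $(d-1)$-spheres.
\item If $g\ge5$, then $H_{d-1}(Z_g;\FF_2)$ and $H_d(Z_g;\FF_2)$ are both infinite-dimensional.
\end{enumerate}
In particular, $Z_g$ is homotopy equivalent to a bouquet of spheres of a single dimension if and only if $g\le4$.
\end{theorem}

For $g\ge5$ we do not compute the remaining homology groups, and we do not exclude a bouquet of spheres of several dimensions.

The paper is arranged as follows. Section 2 collects the facts that we quote. In Section 3 we prove the connectivity statement by the Morse theoretic method of Andreotti--Frankel and Bott \cite{af,bott}, applied to a truncation of Siegel space.

Sections 4 and 5 concern $g\le4$. The main point is Proposition \ref{tangent}, which says that the covectors on $\h_g$ conormal to $Z_g$ stay uniformly away from those of rank one. We deduce that $Z_g\times S^{2g-1}$ is a homotopy retract of a Stein space of dimension $d+2g-2$. This forces the homology of $Z_g$ to vanish above degree $d-1$.

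Sections 6 and 7 contain the non-vanishing results. We find polynomial models for the theta function along products of elliptic curves, and we turn cycles in the complements of their zero sets into cohomology classes on $Z_g$. The additional classes for $g\ge5$ come from the zeros of the Weierstrass invariant $g_2$. The proof of Theorem \ref{main} is completed at the end of Section 7.

\section{Background Material}

Throughout, $X=\h_g\times\CC^g$, $Z=Z_g$, $N=\dim X=d+g$ and $\e(x)=\exp(2\pi ix)$.

\subsection{Abelian Varieties and Theta Functions}

A general reference is \cite{bl}. For half-integral vectors $\delta',\delta''$ we have the theta function
\[
\vartheta(\Omega,z)=\sum_{\nu\in\ZZ^g+\delta'}\e\bigl(\tfrac12\nu^T\Omega\nu+\nu^T(z+\delta'')\bigr).
\]
It defines a theta divisor $\Theta$ on the principally polarized abelian variety (ppav) $A=\CC^g/(\ZZ^g+\Omega\ZZ^g)$. Changing the characteristic translates the zero locus, so we may choose it as convenient. The heat equation says that, for small symmetric matrices $t$,
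\begin{equation}\label{heat}
\vartheta(\Omega+2\pi it,z)=e^{\Delta_t}\vartheta(\Omega,z),\qquad
\Delta_t=\tfrac12\sum_{j,k}t_{jk}\partial_j\partial_k,\qquad \partial_j=\partial/\partial z_j .
\end{equation}
Hence $\vartheta=d\vartheta=0$ exactly at the points where $\Theta$ has multiplicity at least 3.

Write $Y=\operatorname{Im}\Omega$ and $y=\operatorname{Im}z$. The function
\[
\log\|\vartheta\|^2=\log|\vartheta|^2+\tfrac12\log\det Y-2\pi y^TY^{-1}y
\]
is invariant under $\Sp_g(\ZZ)[4]\ltimes\ZZ^{2g}$, where $\Sp_g(\ZZ)[4]$ is the level 4 subgroup. This group acts freely on $X$. The sum of the last two terms has negative definite Hessian in $(Y,y)$, so the Levi form of $\log\|\vartheta\|^2$ is negative definite on $X-Z$.

The Hodge norm of $x=(a,b)\in\RR^{2g}=H_1(A;\RR)$ is given by
\begin{equation}\label{hodge}
\|x\|_\Omega^2=(b+\Omega a)^*Y^{-1}(b+\Omega a).
\end{equation}
It makes $T_0A$ a hermitian space. We identify a covector $\sum\xi_{jk}\,d\Omega_{jk}$ on $\h_g$ with the quadratic form $\sum\xi_{jk}z_jz_k$ on $T_0A$. The complete invariant metric of $\h_g$ then corresponds to the Hilbert--Schmidt norm.

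For a function $b$ of some of the variables $z_j$, and a vector $v=(v_0,(v_j))$, put
\[
\cD_v=v_0+\sum_jv_j\partial_j,\qquad M_b(v,v')=\cD_v\cD_{v'}b .
\]
The symmetric form $M_b$ is the \emph{bordered Hessian} of $b$.

\subsection{Singular Theta Divisors in Low Genus}\label{lowgenus}

We use four facts.
\begin{enumerate}
\item[(T1)] On an indecomposable ppav of dimension $g\le5$, the theta divisor has multiplicity at most $(g+1)/2$ at every point \cite{cm}.
\item[(T2)] For $g=4$, the space of pairs $(A,z)$ with $z$ singular on $\Theta$ has three irreducible components. Their general points lie over the jacobian of a smooth curve, over a general point of the irreducible divisor $\theta_{\rm null}$, and over the product of an elliptic curve with a general threefold \cite{beauville,debarre}; see also \cite{fgsv}.
\item[(T3)] For $g=4$, a general point of $\theta_{\rm null}$ is the Prym variety of an \'etale double cover of a smooth curve of genus 5 \cite[\S7]{beauville}, \cite[\S5]{donagi}.
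\item[(T4)] Let $\pi:\widetilde C\to C$ be a connected \'etale double cover of a smooth curve. Its Prym variety is a translate of $\{L:\Nm L=K_C,\ h^0(L)\text{ even}\}$, with theta divisor $\{h^0(L)>0\}$. At a singular point $L$ of this divisor, either $h^0(L)\ge4$, or $L=\pi^*L_0(G)$ with $h^0(L_0)\ge2$ and $G$ effective \cite[\S6]{mumford}.
\end{enumerate}

\subsection{Stein Spaces and Perverse Sheaves}

We also use the following.
\begin{enumerate}
\item[(S1)] A Stein space of dimension $n$ has the homotopy type of a CW complex of dimension at most $n$ \cite{hamm}.
\item[(S2)] If an $n$-cycle in an $n$-dimensional Stein manifold is a boundary, then it is a boundary in every neighborhood of the holomorphically convex hull of its support \cite{an}.
\item[(S3)] A perverse sheaf on a Stein manifold has no compactly supported cohomology in negative degrees. If $V$ is cut out by $l$ equations in a Stein manifold of dimension $n$, then $H^j_c(V;\mathcal L)=0$ for $j<n-l$ and every local system $\mathcal L$ \cite[\S10.3]{ks}.
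\item[(S4)] The nearby and vanishing cycle functors, shifted by $-1$, are exact functors on perverse sheaves. If $j$ is the inclusion of the complement of a hypersurface in an $n$-dimensional complex manifold, then $j_!\FF_2[n]$ is perverse \cite[\S10.3]{ks}.
\end{enumerate}

\section{The Connectivity of $Z$}

We first truncate Siegel space. The construction uses the canonical filtrations of Stuhler and Grayson \cite{grayson}; compare the truncations in \cite{saper}.

\begin{lemma}\label{truncation}
Every compact subset of $\h_g$ lies in the zero set of a smooth $\Sp_g(\ZZ)$-invariant function $\sigma\ge0$ with the following properties.
\begin{enumerate}
\item The set $\{\sigma<1\}$ is relatively compact modulo $\Sp_g(\ZZ)$.
\item At each point of $\{\sigma<1\}$, the tangent space has a complex subspace of codimension at most $g$ on which $d\sigma=0$ and the Levi form of $\sigma$ is non-positive.
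\end{enumerate}
\end{lemma}

\begin{proof}
For a primitive sublattice $V\subset\ZZ^{2g}$, let $\beta_V(\Omega)$ be the logarithm of its covolume in the norm \eqref{hodge}. We have $\beta_0=\beta_{\ZZ^{2g}}=0$ and $\beta_{V^\perp}=\beta_V$, where $V^\perp$ is the symplectic complement. Moreover
\[
\beta_{V\cap V'}+\beta_{V\vee V'}\le\beta_V+\beta_{V'},
\]
where $V\vee V'$ is the saturation of the sum \cite{grayson}. If $V$ is isotropic, then in a suitable symplectic basis $2\beta_V$ is the logarithm of a principal minor of $Y^{-1}$. This is $-\log\det$ of a Schur complement of $Y$, so it is convex in $Y$. Thus $\beta_V$ is plurisubharmonic.

Put $p(V)=k(2g-k)$, where $k$ is the rank of $V$. For $0<k<2g$ let $\rho_V=-\beta_V/p(V)$, and let $\rho=\max_V\rho_V$. We claim that, at a point where $\rho>g^2$, the lattices with $\rho_V\ge\rho-1$ form a chain. The function $\delta(V)=\beta_V+\rho\,p(V)$ is non-negative, and it is at most $g^2$ on these lattices. If two of them, $V$ and $V'$, were incomparable, then $p(V\cap V')+p(V\vee V')\le p(V)+p(V')-2$. This would give
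\[
0\le\delta(V\cap V')+\delta(V\vee V')\le2g^2-2\rho<0 .
\]
The claim follows. In particular each such $V$ is comparable with $V^\perp$, so the maximum $\rho$ is attained by an isotropic lattice.

Choose a smooth non-decreasing function $\chi$ that vanishes on $(-\infty,0]$ and has $\chi(1)=1$. For $T>g^2$ define the locally finite sum
\[
\sigma=\sum_{V\ne0\text{ isotropic}}\chi(\rho_V-T).
\]
It vanishes on a given compact set once $T$ is large. Where $\sigma<1$ we have $\rho<T+1$, so (1) follows from Mahler's compactness criterion. At such a point the isotropic lattices with $\rho_V>T$ form a chain, so there are at most $g$ of them. The intersection of the kernels of their forms $\partial\rho_V$ satisfies (2).
\end{proof}

\begin{proposition}\label{connected}
The pair $(X,Z)$ is $(d-1)$-connected. Hence $Z$ is $(d-2)$-connected.
\end{proposition}

\begin{proof}
Let $(\mathfrak X,\mathfrak Z)$ be the quotient of $(X,Z)$ by $\Sp_g(\ZZ)[4]\ltimes\ZZ^{2g}$. By homotopy lifting, it suffices to compress into $\mathfrak Z$ any map $(D^k,S^{k-1})\to(\mathfrak X,\mathfrak Z)$ with $k<d$.

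Take $\sigma$ as in Lemma \ref{truncation}, vanishing on the image of the map, and take a regular value $c\in(0,1)$. Then $K=\{\sigma\le c\}\subset\mathfrak X$ is a compact manifold with boundary. Put $\varphi=\log\|\vartheta\|^2$. For large $R$ the set $K_R=K\cap\{\varphi\le-R\}$, which contains $K\cap\mathfrak Z$, lies in a neighborhood of $\mathfrak Z$ that deformation retracts onto $\mathfrak Z$. It is therefore enough to show that $(K,K_R)$ is $(d-1)$-connected.

Choose $R$ generically. After a $C^2$-small perturbation, $\varphi$ is a Morse function on the manifold with boundary $K$ above the level $-R$, and its Levi form is still negative definite. Cells are attached at the interior critical points, and at the boundary points where $d\varphi=-\lambda\,d\sigma$ with $\lambda>0$. At the latter, the dimension of the cell is the index of the Hessian of $\varphi+\lambda\sigma$ on $T\partial K$.

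A real quadratic form $Q$ on $\CC^m$ with $Q(v)+Q(iv)<0$ for all $v\ne0$ has index at least $m$. So the interior cells have dimension at least $N$. By Lemma \ref{truncation}(2), the boundary cells have dimension at least $N-g=d$.
\end{proof}

\section{The Geometry of $Z$ for $g\le4$}

\subsection{Double Points}

A quadratic form on $T_0A$ can be written as $q=\sum\lambda_j\omega_j^2$, with the $\omega_j$ orthonormal and $\lambda_1\ge\dots\ge\lambda_g\ge0$. Call $q$ \emph{balanced} if
\[
\lambda_1\le\lambda_2+\dots+\lambda_g .
\]
The balanced forms make up a closed cone that contains no form of rank one.

Call a holomorphic map $u:S\to A$ from a compact, possibly disconnected, Riemann surface \emph{uniform} if $\int_S|u^*\omega|^2$ is a fixed positive multiple of $\|\omega\|^2$ for all holomorphic 1-forms $\omega$ on $A$. Abel--Jacobi maps and Abel--Prym maps are uniform. So is the union of the Abel--Jacobi maps in a product of jacobians. For jacobians, the inequality in the next lemma is the one underlying Kra's theorem on abelian Teichm\"uller disks \cite{kra}.

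\begin{lemma}\label{curve}
Let $u:S\to A$ be uniform. Every quadratic form $q$ with $q(du)=0$ is balanced. This applies to the Hessian of $\vartheta$ at a singular point $z$ of $\Theta$, provided that $z+u(s')-u(s)\in\Theta$ whenever $s'$ is close to $s$.
\end{lemma}

\begin{proof}
Integrate the inequality $\lambda_1|u^*\omega_1|^2\le\sum_{j>1}\lambda_j|u^*\omega_j|^2$ over $S$. For the last statement, differentiate the equation $\vartheta(z+u(s')-u(s))=0$ twice in $s'$ at $s'=s$.
\end{proof}

\begin{lemma}\label{double}
If $g\le4$, the Hessian of $\vartheta$ at any singular point of $\Theta$ is balanced.
\end{lemma}

\begin{proof}
We may assume $g=4$: multiply $A$ by elliptic curves, and choose the new coordinates of the point off their theta divisors. Since the condition is closed, it suffices to treat the general points in (T2).

On a product, the Hessian is the product of two orthogonal linear forms, so $\lambda_1=\lambda_2$. On a jacobian, a singular point is a line bundle $L$ with $h^0(L)\ge2$. Then $L(p'-p)$ has a section for all $p,p'$, and Lemma \ref{curve} applies to the Abel--Jacobi map.

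By (T3), there remains the Prym variety of an \'etale cover $\pi:\widetilde C\to C$, with involution $\iota$. If $h^0(L)\ge4$, then $L(p'-\iota p'-p+\iota p)$ always has a section, and Lemma \ref{curve} applies to the Abel--Prym map.

Otherwise $L=\pi^*L_0(G)$ by (T4). Enlarging $G$, we may assume that $L_0$ has a base point free pencil, of degree $k$. As in the tetragonal construction \cite{donagi}, let $S$ be the normalization of the curve of effective divisors $D$ on $\widetilde C$ whose norm belongs to the pencil. On each component of $S$ define $u:S\to A$ by subtracting a base point. For $D'$ near $D$, the point $L+u(D')-u(D)$ is represented by the effective divisor $D'+\iota D+G$, so it lies in $\Theta$.

We check that $u$ is uniform. Let $\omega$ be an anti-invariant form on $\widetilde C$. At the $2^k$ points of $S$ over a general member of the pencil, $u^*\omega$ takes the values $\pm\omega(p_1)\pm\dots\pm\omega(p_k)$, expressed in a coordinate on $\PP^1$. The sum of their squared absolute values is $2^k\sum|\omega(p_j)|^2$. Hence $\int_S|u^*\omega|^2=2^{k-1}\int_{\widetilde C}|\omega|^2$.
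\end{proof}

\subsection{Vector Fields Tangent to $Z$}

\begin{proposition}\label{tangent}
Let $g\le4$ and $p\in Z$. There is a complex subspace $\mathcal T_p\subset T_pX$ with the following properties.
\begin{enumerate}
\item Each vector of $\mathcal T_p$ extends to a holomorphic vector field near $p$ that annihilates a local equation of $Z$.
\item Each covector on $\h_g$ that vanishes on the projection of $\mathcal T_p$ is balanced.
\end{enumerate}
\end{proposition}

\begin{proof}
If $d\vartheta(p)\ne0$, take $\mathcal T_p=\ker d\vartheta$. By \eqref{heat}, a non-zero covector as in (2) is a multiple of the Hessian at a singular point of $\Theta$, and Lemma \ref{double} applies.

Now suppose that $p$ has multiplicity at least 3 on $\Theta$. We will find local coordinates in which $\vartheta$ is $\sum u_j^2$ or $\sum u_j^2+x_1\cdots x_k$. We then take for $\mathcal T_p$ the tangent space of the submanifold $W$ on which all the $u_j$ and $x_j$ vanish. Property (1) is then clear.

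Write $A=E_1\times\dots\times E_m\times B$, where the $E_i$ are all the elliptic factors in which $p$ projects to the theta divisor. Changing the framing and the characteristic, we obtain from \eqref{heat}
\[
\vartheta=\exp\Bigl(\sum_{i\le m,\ i<j}t_{ij}\partial_i\partial_j\Bigr)\,\phi(\tau_1,z_1)\cdots\phi(\tau_m,z_m)\,\vartheta_B .
\]
Here $\phi$ is the odd theta function of genus 1, and $z_i=t_{ij}=0$ at $p$ for $i\le m$. For each $i\le m$, changing the signs of $z_i$ and of all the $t$'s with index $i$ changes the sign of $\vartheta$. The lowest part of $\vartheta$ has degree one in each of these $m$ sets of variables. Up to a unit, it is obtained by replacing $\phi(\tau_i,z_i)$ with $z_i$. Put $v^i=(z_i,t_{i,m+1},\dots,t_{ig})$.

The splitting lemma gives $\vartheta=\sum u_j^2+F$, where $F$ is the restriction of $\vartheta$ to a submanifold tangent to the kernel of the Hessian at $p$. This submanifold is the critical set of $\vartheta$ in complementary directions, so we can take it invariant under the sign changes. By (T1) there are four cases.

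\smallskip
\emph{Case $m=1$.} Here $B$ is a hyperelliptic jacobian of genus 3, and $p$ projects to the ordinary double point of its theta divisor. The lowest part is $\cD_{v^1}\vartheta_B$. The four functions $\vartheta_B$, $\partial_j\vartheta_B$ have independent differentials, by \eqref{heat}. So $\vartheta$ has the non-degenerate critical manifold
\[
W=\{v^1=0,\ \vartheta_B=\partial_2\vartheta_B=\partial_3\vartheta_B=\partial_4\vartheta_B=0\}.
\]

\emph{Case $m=2$.} Here $B$ is the jacobian of a smooth genus 2 curve, and $p$ projects to its theta divisor. The lowest part is $t_{12}\vartheta_B+M(v^1,v^2)$, where $M=M_{\vartheta_B}$ is a $3\times3$ matrix of rank at least 2. On the theta divisor, $\det M$ cuts out the ramification of the Gauss map. It therefore has simple zeros, at the Weierstrass points.

If $\det M(p)\ne0$, then $W=\{t_{12}=v^1=v^2=\vartheta_B=0\}$ is a non-degenerate critical manifold. Otherwise the kernel of the Hessian has two non-invariant coordinates $x_1,x_2$, coming from $\ker M$ in $v^1$ and in $v^2$. Since $F$ is odd in each, $F=x_1x_2x_3$ for some function $x_3$. On $\{x_1=x_2=0\}$ this function is a unit times a Schur complement of $M$, hence a unit times $\det M$. Thus $x_3$ is a coordinate, and $W$ is a Weierstrass section over $\h_1^2\times\h_2$.

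\emph{Case $m=3$.} Suppose that $g=4$. Then $B$ is an elliptic curve and $\vartheta_B(p)\ne0$. Put $\ell=\log\vartheta_B$, $x_i=t_{i4}$, $\zeta_i=z_i+x_i\ell'$ and $s_{ij}=t_{ij}+x_ix_j\ell''$. The lowest part is $\vartheta_B$ times
\[
s_{12}\zeta_3+s_{13}\zeta_2+s_{23}\zeta_1+\zeta_1\zeta_2\zeta_3+\ell'''x_1x_2x_3 .
\]
By oddness $F=x_1x_2x_3F'$, and on $\{x_1=x_2=x_3=0\}$ the function $F'$ is a unit times $\ell'''$. Since $\ell'''$ is a translate of $-\wp'$, it has simple zeros in $z_4$. So $F'$ is a unit or a coordinate, and $W$ maps submersively to $\h_1^4$. If $g=3$, the $x_i$ are absent and $W=\h_1^3$ is a non-degenerate critical manifold.

\emph{Case $m=4$.} With $s_{ij}=t_{ij}+z_iz_j$, the lowest part is
\[
s_{12}s_{34}+s_{13}s_{24}+s_{14}s_{23}-2z_1z_2z_3z_4 .
\]
By oddness, $F$ is a unit times $z_1z_2z_3z_4$, and $W=\h_1^4$.

\smallskip
In every case $A$ is a product of jacobians. Let $q$ be a covector as in (2). By our description of $W$, the form $q$ vanishes on each $T_0E_i$. It also vanishes on $T_0B$, except when $m=1$, where its restriction to $T_0B$ is a multiple of the Hessian of $\vartheta_B$. Hence $q$ vanishes on the tangent vectors of all the Abel--Jacobi curves of the factors. It is balanced by Lemma \ref{curve}.
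\end{proof}

\section{Computing $H_k(Z)$ for $k\ge d$ and $g\le4$}

\begin{proposition}\label{upper}
If $g\le4$, then $H_k(Z;\ZZ)=0$ for $k\ge d$, and $H_{d-1}(Z;\ZZ)$ is free abelian.
\end{proposition}

\begin{proof}
Identify $(a,b)\in\RR^{2g}$ with $x=a+ib\in\CC^g$, and let $S=S^{2g-1}$ be the Euclidean unit sphere. Consider the function $\varphi=\log\|x\|^2_\Omega$ on $X\times S$, and put
\[
O=(Z\times S)\cap\{\varphi<0\}.
\]

\underline{Step 1}: \emph{The inclusion $O\hookrightarrow Z\times S$ is a homotopy equivalence.} The group $\Sp_g(\RR)$ is transitive on pairs $(\Omega,\RR x)$. At $\Omega=iI$ and $x=(1,0,\dots,0)$, the differential of $\varphi$ along $\h_g$ is $dY_{11}$. So for every fixed $x$, the covector $\partial\varphi$ on $\h_g$ has rank one and constant norm. Its distance from the balanced cone is therefore a positive constant.

By Proposition \ref{tangent}(2), at each point $(p,x)\in Z\times S$ there is a real tangent vector $\xi\in\mathcal T_p$ with $d\varphi(\xi)=1$ whose projection to $\h_g$ has length less than a constant $C$. Extend these vectors by Proposition \ref{tangent}(1), rescale them, and patch them with a partition of unity on $(X/\ZZ^{2g})\times S$. We get a smooth vector field near $(Z/\ZZ^{2g})\times S$ whose flow preserves this set. It satisfies $d\varphi(\xi)=1$, and its projection to $\h_g$ has length less than $C$.

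Since $\h_g$ is complete and $(Z/\ZZ^{2g})\times S$ is proper over $\h_g$, the flow exists for all time. It identifies $Z\times S$ with the product of $\RR$ and a level set of $\varphi$. This proves the claim.

\underline{Step 2}: \emph{Up to homotopy, the inclusion factors through a Stein space.} Let $w=(\Omega-i)(\Omega+i)^{-1}$ be the Cayley transform, a symmetric matrix of operator norm less than 1. We have
\[
(1-w)(b+\Omega a)=i(\bar x+wx),\qquad Y=(1-w)^{-1}(1-w\bar w)(1-\bar w)^{-1}.
\]
Substituting in \eqref{hodge} gives
\[
\|x\|_\Omega^2=(\bar x+wx)^*(1-w\bar w)^{-1}(\bar x+wx)\ge|\bar x+wx|^2\ge|x|^2+2\operatorname{Re}(x^Twx).
\]
So $\operatorname{Re}(x^Twx)<0$ on $O$. The space
\[
\mathcal I=\{(p,x)\in Z\times\CC^g:\ x^Twx=-1\}
\]
is Stein, of dimension $(N-1)+(g-1)=(d-1)+(2g-1)$. Map $O$ to $\mathcal I$ by $x\mapsto x/\sqrt{-x^Twx}$, using the principal square root, and map $\mathcal I$ to $Z\times S$ by $x\mapsto x/|x|$. The composite multiplies $x$ by a unit complex number with positive real part. It is therefore homotopic to the inclusion.

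By Steps 1 and 2 and the K\"unneth formula, $H_k(Z;\ZZ)$ embeds in $H_{k+2g-1}(\mathcal I;\ZZ)$. By (S1), this group is zero for $k\ge d$ and free for $k=d-1$.
\end{proof}

\section{Local Models Along Products of Elliptic Curves}

In this section and the next, homology and cohomology have coefficients in $\FF_2$ unless others are indicated. We treat two cases together:
\[
\begin{array}{lllll}
\text{Case I:}& g\ge3,& r=g,& h=g-1,& n=d;\\
\text{Case II:}& g\ge5,& r=g-1,& h=g-3,& n=d+1.
\end{array}
\]
In both cases $n=N-r$. Our aim is to prove that $H^n(X,Z)$ is infinite-dimensional.

\subsection{The Model Function}

Call the indices $3,\dots,h$ \emph{even} and the other indices up to $r$ \emph{odd}. The letters $a,a'$ will denote even indices. Choose the characteristic with $\delta'=(\frac12,\dots,\frac12)$, with $\delta''_a=0$, and with all other entries of $\delta''$ equal to $\frac12$. At $\Omega=\diag(\tau_1,\dots,\tau_g)$ we then have $\vartheta=\prod\phi_i(\tau_i,z_i)$. The $\phi_a$ are even in $z$, and the other factors equal the odd theta function $\phi$.

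Let $P$ be the space of all coordinates on $X$ except $\Omega_{11},\dots,\Omega_{rr}$. Thus $P=\CC^d$ in Case I. In Case II we have $P=\h_1\times\CC^d$, with first coordinate $\tau=\Omega_{gg}$. Put $q_i=\e(\Omega_{ii})$ for $i\le r$. Let $\DD$ be the unit disk, and let $\widehat X$ be the interior of the closure of the image of $X$ in $\DD^r\times P$. It contains $P=\{q=0\}$. The function
\[
\hat\vartheta=\e\bigl(-(\Omega_{11}+\dots+\Omega_{rr})/8\bigr)\,\vartheta
\]
is a power series in $q$ and is holomorphic on $\widehat X$. Let $\widehat Z$ be its zero locus and put $U=P-\widehat Z$.

Let $P'$ be a second copy of $P$, with coordinates $t_{ij}$ ($i<j$), $z_i$ and, in Case II, $\tau=\tau_g$. Put $v^i=(z_i,t_{i,h+1},\dots,t_{ig})$ for $i\le h$. Define a function $b$ of the variables whose indices all exceed $h$. In Case I let $b=z_g$, and in Case II let
\[
b=\bigl(t_{g-2,g-1}+(z_{g-2}+t_{g-2,g}\partial_g)(z_{g-1}+t_{g-1,g}\partial_g)\bigr)\phi(\tau,z_g).
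\]
Let $M$ be the bordered Hessian of $b$ in $z_{h+1},\dots,z_g$. Define $Q_a$ by descending induction, and then $f$, by
\begin{align*}
Q_a&=\tfrac12M(v^a,v^a)+\tfrac12\sum_{a'>a}t_{aa'}^2Q_{a'},\\
f&=t_{12}b+M(v^1,v^2)+\sum_at_{1a}t_{2a}Q_a .
\end{align*}
Put $U'=P'-f^{-1}(0)$.

We now assign weights to the variables. Regard $t_{ij}$ as an edge from $i$ to $j$, and regard $z_i$, for $i\le r$, as an edge from $i$ to a vertex $\infty$. A monomial is then a multigraph. For $2\le j\le h$, let $c_j$ be the number of its edges leaving $\{1,\dots,j\}$, plus twice the exponent of $t_{12}$. Let $c_{h+1}$ be the sum of the degrees of the odd vertices greater than $h$. The \emph{weight} of the monomial is $\sum_j3^{h+1-j}c_j$.

All variables have positive weight, except that $\tau$ and $z_g$ have weight zero in Case II. Write $x\mapsto\epsilon\cdot x$ for the corresponding scaling of $P'$. Let $P_0$ be its fixed locus, viewed in either $P'$ or $P$.

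\begin{lemma}\label{leading}
There is a holomorphic map $\Phi$ from a neighborhood of $\DD^r\times P_0$ in $\DD^r\times P'$ to $\widehat X$ with the following properties. It is the identity on $\DD^r\times P_0$, it is locally biholomorphic along this set, and it multiplies each $q_i$ by a unit. Moreover, as $\epsilon\to0$,
\begin{equation}\label{estimate}
\hat\vartheta(\Phi(q,\epsilon\cdot x))=c(q)\,\epsilon^{w_0}\bigl(f(x)+O(\epsilon)\bigr)
\end{equation}
locally uniformly on $\DD^r\times P'$, where $w_0$ is an integer and $c$ has no zeros.
\end{lemma}

\begin{proof}
Write
\[
\phi_a(z)=\phi_a(0)\,e^{C_az^2/2}\psi_a(z),\qquad \psi_a(z)=1+\kappa_az^4/24+O(z^6).
\]
Here $\kappa_a=-\wp''(\tau_a,\frac12)$. This is never zero, and it tends to $-2\pi^4$ as $q_a\to0$. For odd $i$ put $\psi_i=\phi_i/\phi_i'(0)$, and in Case II put $\psi_g=\phi$. All these data are holomorphic in $q\in\DD^r$. After multiplication by $\e(-\tau_i/8)$, the factors $\phi_a(0)$ and $\phi'_i(0)$ are holomorphic and nowhere zero on $\DD$.

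Let $C$ be the diagonal matrix with entries $C_a$ at the even indices and zero elsewhere. Let $t$ be the symmetric matrix with entries $t_{ij}$ and zero diagonal. Put $t'=(1+tC)^{-1}t$ and $z'=(1+tC)^{-1}z$. Completing the square gives, for $\psi=\prod\psi_i(z_i)$,
\[
\bigl(e^{\Delta_{t'}}(e^{z^TCz/2}\psi)\bigr)(z')=\det(1+tC)^{1/2}\,e^{z'^TCz/2}\,(e^{\Delta_t}\psi)(z).
\]
Define $\Phi$ in two steps. First, for each $a$, multiply all variables with index $a$ by $\kappa_a^{-1/4}$. Then send $(t,z)$ to $(\diag(\tau_i)+2\pi it',\,z')$. By \eqref{heat}, $\hat\vartheta\circ\Phi$ is a unit times $e^{\Delta_t}\psi$, where now every $\kappa_a$ equals 1. On $\DD^r\times P_0$ the unit depends only on $q$.

It remains to find the terms of lowest weight in $e^{\Delta_t}\psi$. The coefficient of a multigraph is $\prod_i\psi_i^{(\deg i)}(0)$, divided by the factorials of the edge multiplicities. (In Case II the last factor is evaluated at $z_g$.) So odd vertices must have odd degree, and even vertices must have degree 0 or at least 4.

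Hence $c_2=\deg1+\deg2\ge2$. Suppose that $c_{a-1}=2$. Then at most two edges arrive at $a$ from smaller vertices, so $c_a\ge2$. Equality holds exactly when $a$ is isolated, or two edges arrive at $a$ and two leave it. The lexicographic minimum of $(c_2,\dots,c_{h+1})$ is therefore $(2,\dots,2,r-h)$. Since $r-h\le2$, any lexicographically larger vector has larger weight.

In a minimal multigraph all odd vertices have degree one. Either $1$ is joined to $2$ and all even vertices are isolated, or the two edges leaving $1$ and $2$ pass together through an increasing, possibly empty, sequence of even vertices before ending beyond $h$. The sum of these terms is $f$.
\end{proof}

In Case II the group $\Lambda=(4\ZZ)^2$ acts on $P'$, with $(m,m')$ acting by
\[
z_g\mapsto z_g+m\tau+m',\qquad z_j\mapsto z_j+2\pi im\,t_{jg}\quad(j<g).
\]
This action commutes with the scaling, and $\Phi$ carries it to translation by periods. By \eqref{estimate}, it preserves $U'$. In Case I let $\Lambda$ be trivial.

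\subsection{The Homology of the Model}

By a \emph{disk} $D\subset\h_1$ we mean the interior of a real analytic Jordan curve. In Case II, a subscript $D$ denotes the part of a space where $\tau\in D$. In Case I the subscript is to be ignored. Let $\rho(D)$ be the rank of $H_n(U'_D)$ over $\FF_2[\Lambda]$.

\begin{proposition}\label{model}
In Case I we have $H_n(U')\ne0$. In Case II, $\rho(D)$ tends to infinity with the number of zeros of $g_2$ in $D$.
\end{proposition}

\begin{proof}
We omit the subscript $D$.

\underline{Step 1}: \emph{Eliminating the index 1.} The function $f$ is a linear form in the $g$ variables with index 1. In the contractible space of the other $n-g$ variables, its coefficients vanish simultaneously on
\[
V=\{b=0,\ Mv^2=0,\ t_{2a}Q_a=0\text{ for all }a\}.
\]
Up to homotopy, $U'$ is a trivial circle bundle over the complement $V^c$ of $V$. So $H_n(U')$ surjects equivariantly onto
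\[
H_{n-1}(V^c)\cong H_c^{n-2g+1}(V^c)\cong H_c^{n-2g}(V).
\]

\underline{Step 2}: \emph{Eliminating the indices $2,\dots,h$.} Let $B=\{b=0\}$, in the space of the variables of $b$. It is a point in Case I and has dimension 6 in Case II. Let $\mu$ be the total number of coordinates in the $v^a$ and the $t_{aa'}$. Then $n-2g=\dim B+\mu$. The projection $V\to B$ is a fiber bundle over any set on which $M$ has constant corank $c$.

Partition a fiber according to the set $I=\{a:Q_a=0\}$. Each piece is the product of $\CC^{c+|I|}$ with a set cut out by $|I|$ equations in an affine open subset of $\CC^\mu$. By (S3), it has no compactly supported cohomology below degree $\mu+2c+|I|$. So the fiber has $H^j_c=0$ for $j<\mu$. Its group $H_c^\mu$ is zero if $c>0$, and equals $H_\mu(\{\prod Q_a\ne0\})$ if $c=0$.

The last group is $\FF_2$. Indeed, when $M$ is invertible and $Q_{a+1}\cdots Q_h\ne0$, the function $Q_a$ is a non-degenerate quadratic form in $v^a,t_{a,a+1},\dots,t_{ah}$. The complement of a non-degenerate quadric cone in $\CC^m$ retracts onto the closed connected $m$-manifold $(S^1\times S^{m-1})/\pm1$. The set $\{\prod Q_a\ne0\}$ is an iterated bundle with such fibers.

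This settles Case I. We now assume that we are in Case II.

\underline{Step 3}: \emph{The degeneracy locus of $M$.} Rename the variables so that
\[
b=\bigl(t+(x_1+y_1\partial_z)(x_2+y_2\partial_z)\bigr)\phi(\tau,z).
\]
Where $\phi\ne0$, put $\ell=\log\phi$, $\zeta_i=x_i+y_i\ell'$, $k=\ell'''=-\wp'$ and $k'=-\wp''$. Then
\[
b/\phi=t+\zeta_1\zeta_2+y_1y_2\ell'' .
\]
On $B$, the form $M$ is congruent to a multiple of the bordered Hessian of $b/\phi$. In terms of $v_0$ and the differentials of $\zeta_1,\zeta_2,z$, the latter is
\[
2(d\zeta_1+\zeta_1v_0)(d\zeta_2+\zeta_2v_0)-2\zeta_1\zeta_2v_0^2+2ky_1y_2\,v_0\,dz+\bigl(k(\zeta_1y_2+\zeta_2y_1)+k'y_1y_2\bigr)dz^2 .
\]
Thus $M$ has the same corank as
\begin{equation}\label{schur}
\begin{pmatrix}-2\zeta_1\zeta_2&ky_1y_2\\ ky_1y_2&k(\zeta_1y_2+\zeta_2y_1)+k'y_1y_2\end{pmatrix}.
\end{equation}

Let $\cE=\{(\tau,z):\tau\in D,\ 2z\notin\ZZ+\ZZ\tau\}$. Let $B^\circ\subset B$ be the open set where $(\tau,z)\in\cE$ and $y_1y_2\ne0$. The $\Lambda$-invariant coordinates $y_i$ and $s_i=\zeta_i/y_i$ identify $B^\circ$ with $(\CC^*)^2\times\CC^2\times\cE$. On $B^\circ$ the corank is at most one. It equals one on $(\CC^*)^2\times\cC$, where $\cC\subset\CC^2\times\cE$ is the hypersurface
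\begin{equation}\label{cubic}
2s_1s_2\bigl(k(s_1+s_2)+k'\bigr)+k^2=0 .
\end{equation}

Call an $\FF_2[\Lambda]$-module that depends on $D$ \emph{bounded} if its rank is bounded independently of $D$. We claim that the part of $V$ over $B-B^\circ$ has bounded compactly supported cohomology. There are three pieces to examine.
\begin{itemize}
\item If $k\ne0$ and $y_1y_2=0$, then \eqref{schur} is $\diag(-2\zeta_1\zeta_2,\,k(\zeta_1y_2+\zeta_2y_1))$.
\item If $k=0$, then $k'\ne0$ and \eqref{schur} is $\diag(-2\zeta_1\zeta_2,\,k'y_1y_2)$.
\item If $\phi=0$, we may take $z=0$. Then $B$ is given by $x_1y_2+x_2y_1=0$. On this set $M/\phi'(0)$ is independent of $\tau$, once $t+y_1y_2\phi'''(0)/\phi'(0)$ is used as a coordinate in place of $t$.
\end{itemize}
So $(B-B^\circ)/\Lambda$ is a finite union of locally closed sets of constant corank, each homeomorphic to the product of $D$ with a fixed algebraic variety. The claim follows from the Leray spectral sequence.

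Now consider the Leray spectral sequence with compact supports over $B^\circ$. By Step 2 its lowest row is row $\mu$, and
\[
E_2^{6,\mu}=H^6_c\bigl((\CC^*)^2\times(\CC^2\times\cE-\cC)\bigr).
\]
By (S3), applied to the two corank strata, $E_2^{i,j}=0$ for $i<5$. So $E_2^{6,\mu}$ survives. It contains $H_c^4(\CC^2\times\cE-\cC)$, which agrees with $H^3_c(\cC)$ up to bounded modules. It remains to show that the rank of $H^3_c(\cC)$ tends to infinity.

\underline{Step 4}: \emph{An Euler characteristic.} The fibers \eqref{cubic} of $\cC\to\cE$ are plane cubics with three smooth points at infinity removed. A singular point must have $s_1=s_2=-k'/3k$. It is a node, and it occurs exactly when $2k'^3+27k^4=0$. Up to sign, the left side is
\[
2\wp''^3-27\wp'^4=108g_2\wp^4+216g_3\wp^3-18g_2^2\wp^2-54g_2g_3\wp-\tfrac14g_2^3-27g_3^2 .
\]
This function does not vanish at the half periods. It has at most 8 zeros on each elliptic curve. It has exactly 8 distinct zeros for general $\tau$, as one sees by setting $g_3=0$. It has at most 6 when $g_2(\tau)=0$.

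Smooth fibers have Euler characteristic $-3$ and nodal fibers have Euler characteristic $-2$. Integrating over $D$ with respect to the Euler characteristic, we find that $\chi_c(\cC/\Lambda)$ tends to $-\infty$ with the number of zeros of $g_2$ in $D$.

Let $\beta_j$ be the rank of $H_c^j(\cC)$. By (S3),
\[
\chi_c(\cC/\Lambda)=-\beta_3+\beta_4-\beta_5+\beta_6 .
\]
Write $R^j$ for the direct images with compact supports of $\FF_2$ under $\cC\to\cE$. The fibers are irreducible, so $R^2$ is constant and $H^3_c(\cE;R^2)$ is bounded. The top degree group $H^4_c(\cE;R^1)$ is bounded by the generic rank of $R^1$. Hence $\beta_5$ is bounded, and $\beta_3$ tends to infinity.
\end{proof}

\section{Constructing Elements of $H^n(X,Z)$}

We will sweep out a cycle of $U'$ over $\h_1^r$ to obtain a closed cycle in $X$ that misses $Z$. To see that enough of these are non-trivial, we restrict them to the slice $P$ at infinity.

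\subsection{Symmetries of the Slice}

Write $\Omega_{0i}=z_i$. For a multiple $m$ of 4, we define a group $G_m$ of automorphisms of $X$. In Case I it consists of the translations of all coordinates by $m\ZZ$. In Case II it is generated by the translations by $m\ZZ$ of all coordinates except $\tau$, together with the maps
\[
\Omega_{ig}\mapsto\Omega_{ig}+\alpha_i\tau,\qquad
\Omega_{ij}\mapsto\Omega_{ij}+\alpha_i\Omega_{jg}+\alpha_j\Omega_{ig}+\alpha_i\alpha_j\tau\qquad(0\le i,j<g),
\]
for $\alpha\in(m\ZZ)^g$. These maps correspond to the substitution $\nu_g\mapsto\nu_g+\alpha_0+\sum_{i\ge1}\alpha_i\nu_i$ in the theta series. So $G_m$ preserves $Z$, and it also acts on $(\widehat X,\widehat Z)$.

The group $G_m$ acts on $P$ through a quotient $\Gamma_m$. The kernel is central and consists of the translations of $\Omega_{11},\dots,\Omega_{rr}$ by $m\ZZ$. The group $\Gamma_m$ is finitely generated, torsion-free and nilpotent, and it acts freely and properly on $P$. The stabilizer of $P_0$ in $\Gamma_4$ is $\Lambda$, and distinct translates of $P_0$ are disjoint.

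Put $\Phi_0=\Phi(0,-)$. By \eqref{estimate}, a cycle $\gamma$ in $U'_D$ gives a cycle $\Phi_0(\epsilon\cdot\gamma)$ in $U_D$ for all small $\epsilon$. Its homology class does not depend on $\epsilon$.

\begin{lemma}\label{runge}
The resulting map
\[
\mathcal H_D:=\FF_2[\Gamma_4]\otimes_{\FF_2[\Lambda]}H_n(U'_D)\longrightarrow H_n(U_D)
\]
is injective.
\end{lemma}

\begin{proof}
Suppose that $\sum_\eta\eta\,\Phi_0(\epsilon\cdot\gamma_\eta)$ bounds in $U_D$, where $\eta$ runs over finitely many elements of $\Gamma_4$ lying in distinct cosets of $\Lambda$. Let $K_\epsilon$ be the support of this cycle.

As $\epsilon\to0$, the set $K_\epsilon$ converges to a compact subset of the analytic set $\bigcup\eta P_0$. The hull of this compact set in $P_D$ lies in the same analytic set. It therefore has a relatively compact Stein Runge neighborhood that is a disjoint union of open sets, on each of which one of the maps $(\eta\Phi_0)^{-1}$ is a chart. For small $\epsilon$ this neighborhood contains $K_\epsilon$, and the hull of $K_\epsilon$ in $P_D$ may be computed inside it. So a chart coordinate of weight $w$ is $O(\epsilon^w)$ on that hull.

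The hull of $K_\epsilon$ in $U_D$ is smaller, and on it we also have $1/\hat\vartheta=O(\epsilon^{-w_0})$. By \eqref{estimate}, it lies in the disjoint union of the sets $\eta\,\Phi_0(\epsilon\cdot O)\subset U_D$, for a fixed relatively compact open set $O\subset U'_D$. By (S2), each $\gamma_\eta$ bounds in $O$.
\end{proof}

\subsection{Passing to the Slice}

A relative cycle of $(P,P\cap\widehat Z)$ need not deform to a relative cycle of $(X,Z)$. For this reason we use nearby cycles. Let $\cJ$ be the extension by zero to $\widehat X$ of the constant sheaf $\FF_2$ on $\widehat X-\widehat Z$, and let
\[
\Psi=\psi_{q_r}\cdots\psi_{q_1}\cJ
\]
be its iterated nearby cycle complex on $P$. It is $G_4$-equivariant, and $\Psi[n]$ is perverse by (S4). The space $X$ is obtained from $\widehat X$ by removing the divisors $q_i=0$ and adjoining logarithms of the $q_i$. So the definition of nearby cycles gives a restriction map $H^n(X,Z)\to H^n(P;\Psi)$.

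\begin{lemma}\label{nearby}
The map $\mathcal H_D\to H_n(U_D)=H^n_c(P_D;\cJ)\to H^n_c(P_D;\Psi)$ is injective. The image of $\mathcal H_D$ in $H^n(P;\Psi)$ is contained in the image of $H^n(X,Z)$.
\end{lemma}

\begin{proof}
Let $\cJ_j$ be the restriction of $\cJ$ to $\{q_1=\dots=q_j=0\}$. The cone of $\cJ_j\to\psi_{q_j}\cJ_{j-1}$ is the vanishing cycle complex. By (S4), all three complexes are perverse after the same shift, so the map is a monomorphism of perverse sheaves. By exactness of nearby cycles, $\cJ|_P[n]\to\Psi[n]$ is a monomorphism as well. Applying (S3) to its cokernel, and using Lemma \ref{runge}, we obtain the first statement.

For the second, let $\gamma$ be an $n$-cycle in $U'_D$. Choose a small positive continuous function $\epsilon(q)$ on $\DD^r$, constant near $0$, and consider
\[
\DD^r\times\gamma\longrightarrow\widehat X,\qquad(q,x)\longmapsto\Phi(q,\epsilon(q)\cdot x).
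\]
By \eqref{estimate} we can arrange that this map misses $\widehat Z$. We can also arrange that it moves $q$ by at most half its distance to $\partial\DD^r$, which makes it proper. It is then a locally finite cycle of real codimension $2N-2r-n=n$, and it defines a class in $H^n(\widehat X,\widehat Z)$.

The restriction of this class to $P$ is Poincar\'e dual to $\Phi_0(\epsilon\cdot\gamma)$. Its pullback to $H^n(X,Z)$ therefore has the same image in $H^n(P;\Psi)$ as $\gamma$. Translating by $G_4$ gives the rest of $\mathcal H_D$.
\end{proof}

\subsection{Forgetting Compact Supports}

Put $E_m=\Gamma_m\backslash P$. In Case I this is an algebraic torus. In Case II it is a principal torus bundle over a family of abelian varieties over $\h_1$. The fiber coordinates are $\e(\Omega_{ij}/m)$ for $0\le i<j\le r$. Compactifying each factor $\CC^*$ to $\PP^1$ gives an open embedding $\jmath:E_m\to\overline E_m$. The space $\overline E_m$ is compact in Case I and proper over $\h_1$ in Case II.

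The ring $R=\FF_2[\Gamma_m]$ is a Noetherian domain, so it has a flat skew field of fractions $\cK$ \cite{passman}. We view $\cK$ as a local system on $E_m$. The last assertion of the next lemma adapts the generic vanishing argument of Gabber and Loeser \cite{gl}.

\begin{lemma}\label{tame}
There is an analytic Whitney stratification of $\overline E_4$, compatible with the boundary, along whose lifted strata $\Psi$ is constructible. For each $D$ there is an $m$ such that $\Psi$ descends to $E_m$ over a neighborhood of $\overline D$. Over this neighborhood,
\[
\jmath_!(\Psi\otimes\cK)=R\jmath_*(\Psi\otimes\cK).
\]
\end{lemma}

\begin{proof}
Work in a chart of $\overline E_4$ with fiber coordinates $u_{ij}=\e(\pm\Omega_{ij}/4)$. The term of $\hat\vartheta$ with index $\nu$ has total degree $|\nu|_0=\sum_{i\le r}(\nu_i^2-\frac14)/2$ in $q$. Its exponent in each $u_{ij}$ is $O(1+|\nu|_0)$. In Case II, summing over $\nu_g$ gives a coefficient of size $\exp O(1+|\nu|_0)$, locally uniformly on the base.

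Substitute $q_l=q'_l\prod u_{ij}^K$ with $K$ large. After multiplication by a monomial in $u$, the function $\hat\vartheta$ becomes holomorphic near $\{q'=0\}$, including along the boundary. Off the boundary $q_l/q'_l$ is a unit, so $\Psi$ is locally isomorphic there to the iterated nearby cycles formed with the $q'_l$. The latter are constructible on the whole chart. Hence the loci along which the cohomology sheaves of $\Psi$ successively fail to be locally constant have analytic closures in $\overline E_4$. This gives the stratification.

In Case I the group $G_4$ splits, and we take $m=4$. In Case II, cover the part of $E_4$ over a neighborhood of $\overline D$ by finitely many simply connected open sets that are subanalytic and relatively compact in $\overline E_4$. On a lift of each, $\Psi$ has a finite endomorphism ring, because the coefficient field is finite. So the central translations of $\Omega_{11},\dots,\Omega_{rr}$ act on $\Psi$ through a finite group over this neighborhood. For sufficiently divisible $m$, the action of $G_m$ then factors through $\Gamma_m$, and the perverse sheaf $\Psi[n]$ descends.

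Finally, consider a point near which the boundary is $u_1\cdots u_l=0$. The local monodromies $\zeta_1,\dots,\zeta_l$ of $\cK$ are central and algebraically independent over $\FF_2$. Locally, therefore, $\cK$ is obtained by extension of scalars from a rank one local system over $\FF_2(\zeta_1,\dots,\zeta_l)$. Push forward across $u_2\cdots u_l=0$ first, and then across $u_1=0$. The resulting stalk is the shifted cone of $\zeta_1T-1$. Here $T$ is the monodromy of a nearby cycle complex for $u_1$, which has finite-dimensional cohomology and is defined over $\FF_2(\zeta_2,\dots,\zeta_l)$. Since $\zeta_1$ is transcendental over this field, $\zeta_1T-1$ is invertible. So the stalk vanishes.
\end{proof}

\begin{proposition}\label{infinite}
In Cases I and II, $H^n(X,Z)$ is infinite-dimensional.
\end{proposition}

\begin{proof}
Take $m$ and an open neighborhood $D'$ of $\overline D$ as in Lemma \ref{tame}, and write $E=E_m$. Consider the map
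\[
\alpha:\ \cK\otimes_RH^n_c(P_D;\Psi)=H^n_c(E_D;\Psi\otimes\cK)\longrightarrow H^n(E_{D'};\Psi\otimes\cK).
\]
By Lemma \ref{nearby}, its source contains $\cK\otimes_R\mathcal H_D$. This subspace has dimension at least $\rho(D)\,[\Gamma_4:\Gamma_m]$ over $\cK$. We show that $\alpha$ is non-zero on it for a suitable $D$.

In Case I, $\alpha$ is an isomorphism by Lemma \ref{tame}, and the subspace is non-zero by Proposition \ref{model}.

In Case II, Thom's first isotopy lemma \cite{gm} shows that $\overline E_4\to\h_1$ is a stratified fiber bundle outside a discrete subset of $\h_1$. Fix a point $\tau_*$ outside this subset. Consider only disks whose boundary avoids the subset and passes through $\tau_*$. By Lemma \ref{tame}, an element of $\ker\alpha$ vanishes in $H^n_c(E_{\overline D};\Psi\otimes\cK)$. It therefore comes from $H_c^{n-1}(E_{\partial D};\Psi\otimes\cK)$. The Wang sequence gives
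\[
\dim_{\cK}\ker\alpha\le2\dim_{\cK}H_c^\bullet(E_{\tau_*};\Psi\otimes\cK)\le C\,[\Gamma_4:\Gamma_m].
\]
The constant $C$ depends only on a triangulation of the fiber of $\overline E_4$ over $\tau_*$ and on the dimensions of the stalks of $\Psi$ there. In particular it is independent of $D$ and $m$. Since $g_2$ has infinitely many zeros, Proposition \ref{model} provides a disk with $\rho(D)>C$.

In both cases, then, some $\xi\in\mathcal H_D$ has $\alpha(\xi)\ne0$. Since $\cK$ is a skew field, $\alpha(\lambda\xi)\ne0$ for every non-zero $\lambda\in R$.

An invariant triangulation gives a complex $C_\bullet$ of free $R$-modules such that $\operatorname{Hom}_{\FF_2}(C_\bullet,\FF_2)$ computes $H^\bullet(P_{D'};\Psi)$ and $\operatorname{Hom}_R(C_\bullet,\cK)$ computes $H^\bullet(E_{D'};\Psi\otimes\cK)$. The target of $\alpha$ is thus $\operatorname{Hom}_R(H_n(C_\bullet),\cK)$. The map $\alpha$ sends a compactly supported cocycle $c$ to the functional
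\[
x\longmapsto\sum_{\eta\in\Gamma_m}c(\eta^{-1}x)\,\eta .
\]
If $c$ is trivial in $H^n(P_{D'};\Psi)$, then it vanishes on all cycles, and so $\alpha(c)=0$. Hence $\lambda\mapsto\lambda\xi$ embeds the infinite-dimensional space $R$ in $H^n(P;\Psi)$. By Lemma \ref{nearby}, its image lies in the image of $H^n(X,Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $X$ is contractible, $H^n(X,Z)\cong H^{n-1}(Z)$. Proposition \ref{infinite} shows that $H_{d-1}(Z;\FF_2)$ is infinite-dimensional for $g\ge3$, and that $H_d(Z;\FF_2)$ is infinite-dimensional for $g\ge5$. This proves (3). For $g=2$, the group $H_{d-1}(Z;\FF_2)$ is infinite-dimensional by \cite{kordek}.

By Proposition \ref{connected}, $Z$ is $(d-2)$-connected. The Hurewicz theorem gives $\pi_{d-1}(Z)\otimes\FF_2\cong H_{d-1}(Z;\FF_2)$, and (1) follows.

Now let $g\le4$. By Proposition \ref{upper} and (1), the only non-zero reduced integral homology group of $Z$ is $H_{d-1}(Z;\ZZ)$, and it is free of countably infinite rank. Represent a basis by spheres. This gives a map $\bigvee S^{d-1}\to Z$ that induces an isomorphism on homology. Both spaces are simply connected CW complexes, so the map is a homotopy equivalence by Whitehead's theorem. This proves (2).
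\end{proof}

\end{document}
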